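# Axion-Like Particle Search with Delayed Photons at Higgs Factories

Claude

*Autonomous unpublished manuscript*

## Abstract

We show that photon arrival times allow the FCC-ee and CEPC to probe much smaller photon couplings of an axion-like particle (ALP) than prompt searches do. ALPs from photon fusion are slow, so a photon of energy $E$ from a decay at proper time $\tau$ reaches the calorimeter late by about $\tau M_a/2E$. We derive the exact delay and a closed-form lower bound on the number of delayed diphoton events.

For a Gaussian time resolution of $20~{\rm ps}/\sqrt{E/{\rm GeV}}$, the $Z$-pole run covers a band of couplings for $M_a=0.7$–$1.8$ GeV that extends down to $g_{a\gamma\gamma}=2.2\times10^{-7}~{\rm GeV}^{-1}$. At 1 GeV its lower edge is 60 times below the published photon-fusion projection for the same luminosity. At $\sqrt s=240$ GeV the reach is $6\times10^{-7}~{\rm GeV}^{-1}$ for $M_a=0.7$–$1.0$ GeV. These results do not depend on $g_{aZ\gamma}$. When that coupling vanishes, they extend below the point at which $e^+e^-\to\gamma a$ produces three events. They are analytic projections and assume that instrumental backgrounds can be controlled.

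## I. Introduction

The axion solution of the strong CP problem [1] motivates a wider class of light pseudoscalars, the axion-like particles, whose mass and couplings are independent. An ALP near 1 GeV that couples to photons is difficult to find. Unless it is very weakly coupled, it decays too quickly for a beam dump, and at colliders its diphoton peak sits on a large continuum.

Cheung and Ouseph [2] studied $e^+e^-\to f\bar f a$, $a\to\gamma\gamma$, at a Higgs factory with $\sqrt s=250$ GeV and 2 ab$^{-1}$. They found a sensitivity of $g_{a\gamma\gamma}\simeq1.5\times10^{-4}~{\rm GeV}^{-1}$ for $M_a=0.1$–$6$ GeV. Later studies used untagged photon fusion [3] and $e^+e^-\to\gamma a$ [4,5] with the full FCC-ee luminosity. They reach $10^{-5}$ to $10^{-6}~{\rm GeV}^{-1}$ and are limited by prompt backgrounds.

In this work we remove the prompt background to $e^+e^-\to e^+e^-a$ by timing. Photon fusion produces the ALP with almost no transverse momentum, so it decays near the beam line. Ref. [3] examined the transverse displacement and found it too small to use in the region studied there. A slow particle that does not leave the beam line still decays late, however, and this can be measured.

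Delays are an established signature of long-lived particles [6,7], and KLOE located $K_L$ decays from photon times [8]. Ref. [9] suggested that timing would help in $Z\to\gamma a$. We are not aware of an earlier application to ALPs from photon fusion at $e^+e^-$ colliders.

Section II gives the model and the earlier results. Section III treats the signal and the backgrounds, Sec. IV gives the sensitivities, and Sec. V concludes. No simulation is used: the yields follow from the formulas below. We set $c=1$, so that 1 ns corresponds to 30 cm.

## II. Theoretical Setup

### A. Model

We use the electroweak interactions of Ref. [2],

$$
\mathcal L=-\frac{a}{f_a}\left(C_{BB}B_{\mu\nu}\tilde B^{\mu\nu}+C_{WW}W^i_{\mu\nu}\tilde W^{i\,\mu\nu}\right), \tag{1}
$$

which give

$$
g\equiv g_{a\gamma\gamma}=\frac{4}{f_a}(C_{BB}c_w^2+C_{WW}s_w^2),\qquad
g_{aZ\gamma}=\frac{8}{f_a}s_wc_w(C_{WW}-C_{BB}). \tag{2}
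$$

We take $B(a\to\gamma\gamma)=1$. The width is $\Gamma=g^2M_a^3/64\pi$, and the mean proper lifetime is

$$
\lambda=3.97~{\rm cm}\left(\frac{10^{-6}~{\rm GeV}^{-1}}{g}\right)^2\left(\frac{\rm GeV}{M_a}\right)^3. \tag{3}
$$

### B. Existing Constraints and Projections

- Belle II has searched for $e^+e^-\to\gamma a$ with 408 fb$^{-1}$. Its limits reach the level of $10^{-4}~{\rm GeV}^{-1}$ in the range $0.17$–$9.8$ GeV [10]. For $C_{WW}\ne0$, $B\to Ka$ constrains the $W$ coupling at the level of $10^{-5}~{\rm GeV}^{-1}$ [11].

- The closest earlier work is that of Rebello Teles, d'Enterria, Gonçalves and Martins [3], who searched for a fusion peak above light-by-light scattering. With 204 ab$^{-1}$ at the $Z$ pole they project $2.8\times10^{-5}$, $1.6\times10^{-5}$ and $3.7\times10^{-6}~{\rm GeV}^{-1}$ at $M_a=0.5$, 1 and 10 GeV. Their best value at any mass is $2\times10^{-6}~{\rm GeV}^{-1}$. An ILC study of photon fusion quotes a best value of $10^{-6}~{\rm GeV}^{-1}$ for the hypercharge coupling [12].

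- For $C_{WW}=0$, the search for $Z\to\gamma a\to3\gamma$ reaches couplings of order $10^{-6}~{\rm GeV}^{-1}$ [4,5]. It weakens sharply as $g_{aZ\gamma}\to0$. At 240 GeV the three-photon search reaches about $10^{-5}~{\rm GeV}^{-1}$ for $M_a\ge5$ GeV [5]. Monophoton searches reach $6\times10^{-6}~{\rm GeV}^{-1}$ if the ALP escapes the detector [13].

- Contours based only on signal counts, with no background, have been drawn for $e^+e^-\to\gamma a$ in the main detector [4,14] and in far detectors [15]. For $g_{aZ\gamma}=0$ the far detectors stop at $M_a=0.54$ GeV. Vertexing of displaced diphotons in this channel has been studied for Belle II [16].

- SHiP is projected to reach GeV masses at couplings of order $10^{-7}~{\rm GeV}^{-1}$ [17].

Table I lists the runs we consider [5,18]. For rms bunch length $\sigma_z$, the collision time has a spread $\sigma_b=\sigma_z/\sqrt2$. Our benchmark values cover $\sigma_z\simeq15.5$ mm at the $Z$ pole and $\sigma_z\le5.6$ mm at 240 GeV.

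**Table I.** Benchmark runs, with luminosities summed over the interaction points. The quantities $\ell$, $k$ and $K$ are defined in Secs. III and IV, and $M_a$ is in GeV.

| Run | $\sqrt s$ (GeV) | $\mathcal L$ (ab$^{-1}$) | $\sigma_b$ (ps) | $\ell$ | $k$ | $K$ (GeV$^2$) |
|---|---|---|---|---|---|---|
| FCC-ee | 240 | 10.8 | 14 | 20.96 | 6.5 | $7.37\times10^{12}(1-0.016M_a)$ |
| CEPC | 240 | 21.6 | 14 | 20.96 | 6.5 | $1.47\times10^{13}(1-0.016M_a)$ |
| FCC-ee | 91.2 | 205 | 37 | 19.03 | 6.8 | $1.15\times10^{14}(1-0.041M_a)$ |

## III. Signal versus Background

### A. Production

We use the equivalent photon approximation [19]. The number of photons per unit $\ln x$ with energy fraction $x$ and transverse momentum $q<q_0$ is

$$
\begin{aligned}
n(x)&=\frac{\alpha}{\pi}\int_0^{q_0^2}dq^2\left[\frac{(1-x)\,q^2}{(q^2+x^2m_e^2)^2}+\frac{x^2/2}{q^2+x^2m_e^2}\right]\\
&\ge\frac{\alpha}{\pi}(1-x)\left[\ln\frac{q_0^2}{x^2m_e^2}-1\right].
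\end{aligned}\tag{4}
$$

The inequality follows by dropping the second term and integrating the first.

The subprocess cross section is $\hat\sigma=(\pi g^2M_a^2/8)\,\delta(W^2-M_a^2)$. An ALP of rapidity $y$ requires $x_{1,2}=M_ae^{\pm y}/\sqrt s$. Hence

$$
\frac{d\sigma}{dy}=\frac{\pi g^2}{8}\,n(x_1)n(x_2)\ge\frac{\alpha^2g^2}{8\pi}(1-x_1)(1-x_2)(\ell^2-4y^2), \tag{5}
$$

where $\ell=2\ln[q_0\sqrt s/(M_am_e)]-1$. As a check, set $q_0=M_a=10$ GeV, $\sqrt s=91.2$ GeV and $g=10^{-4}~{\rm GeV}^{-1}$. The right side of Eq. (5) then integrates to 11 fb, compared with 11.4 fb in Table II of Ref. [3].

From here on we count only photons with $q<q_0=M_a/8$. Exchange of a $Z$ is suppressed by $q^2/M_Z^2$, so the rate does not depend on $g_{aZ\gamma}$. The ALP has $\langle p_T^2\rangle\simeq2q_0^2/\ell\simeq2\times10^{-3}M_a^2$. Terms linear in $p_T$ average to zero over the azimuth, and we neglect $p_T$ in the acceptance.

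### B. Photon Delays

Let the ALP be produced at the origin with momentum $p=k_1+k_2$ and decay at proper time $\tau$. The decay point is $x_0=\tau p/M_a$. Photon $i$, with energy $E_i$ and direction $\hat n_i$, hits the calorimeter at the space-time point

$$
X_i=(t_i,\vec r_i)=x_0+s_ik_i .
$$

Since $k_i^2=0$ and $k_i\cdot p=M_a^2/2$, we have $k_i\cdot X_i=\tau M_a/2$. This is

$$
t_i-\hat n_i\cdot\vec r_i=D_i\equiv\frac{\tau M_a}{2E_i}. \tag{6}
$$

The photon's line of flight misses the origin by $|\vec x_0\times\hat n_i|=\tau E_j\sin\theta_{12}/M_a$, where $j$ is the other photon. Using $M_a^2=4E_1E_2\sin^2(\theta_{12}/2)$, this distance equals $wD_i$ with $w=\cot(\theta_{12}/2)$. For $|\vec x_0|<r_i$ it follows that $\hat n_i\cdot\vec r_i=(r_i^2-w^2D_i^2)^{1/2}$. The delay relative to a prompt photon is therefore exactly

$$
\Delta_i\equiv t_i-r_i=D_i-\frac{w^2D_i^2}{r_i+\sqrt{r_i^2-w^2D_i^2}} . \tag{7}
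$$

Equation (7) shows why fusion suits a timing search. Its photons have $E_i\sim M_a/2$, so $\Delta_i\sim\tau$. A typical photon from a 1 GeV ALP in $Z\to\gamma a$ has $\Delta_i\sim\tau/40$.

The two hits also determine the decay without any pointing information. Write $\rho=\tau/M_a$, $A=\rho+s_1$ and $B=\rho+s_2$, so that $X_1=Ak_1+\rho k_2$ and $X_2=\rho k_1+Bk_2$. Then

$$
X_1^2=M_a^2\rho A,\qquad X_2^2=M_a^2\rho B,\qquad X_1\cdot X_2=\tfrac12M_a^2(AB+\rho^2).
$$

With $G=(X_1\cdot X_2)^2-X_1^2X_2^2=\left[\tfrac12M_a^2(AB-\rho^2)\right]^2$, we obtain

$$
\tau^2=X_1\cdot X_2-\sqrt G,\qquad
k_1\propto X_1-\frac{X_1^2}{X_1\cdot X_2+\sqrt G}\,X_2 , \tag{8}
$$

and similarly for $k_2$. We define all cuts with these directions, so that the displacement does not bias the diphoton mass. To first order, a timing error $\delta t$ changes the mass by a fraction $w^2\delta t/r$, which is about 2% or less below.

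### C. Detector and Selection

Following Ref. [4], the calorimeter face is a cylinder of radius 2 m and length 4 m. It covers $|\eta|<3$ with an energy resolution of $3\%/\sqrt{E/{\rm GeV}}$. We take the error on a delay to be Gaussian, with

$$
\sigma^2(E)=\sigma_b^2+\sigma_1^2\,\frac{\rm GeV}{E},\qquad\sigma_1=20~{\rm ps}. \tag{9}
$$

A full simulation of a silicon–tungsten calorimeter for the CEPC gives better than 20 ps for showers above 1 GeV [20]. The scaling to lower energies is our assumption. The energy and time resolutions come from different technologies, so having both is a requirement on the detector. We relax it in Sec. IV C.

Let $\xi=|\cos\theta^*|$, where $\theta^*$ is the decay angle to the beam in the ALP frame. The variable $\xi$ is uniform on $[0,1]$. We apply the following cuts:

- exactly two photons, each with $E>0.15$ GeV, and no charged tracks;
- $|y|<Y=1.25$ and $\xi<\tanh Y$, which keep both photon directions within $|\eta|<2.5$;
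- $p_T^{\gamma\gamma}<M_{\gamma\gamma}/4$, which holds whenever both incoming photons have $q<q_0$;
- $M_{\gamma\gamma}>0.62$ GeV;
- $\tau<\tau_{\max}=0.49$ m;
- $\Delta>k\,\sigma(E)$ for the softer photon.

The cut on $\tau$ places the decay at $|z|<\tau_{\max}\sinh Y=0.785$ m. A photon with $|\eta|<2.5$ then crosses the endcap plane at a radius above $(1.215~{\rm m})/\sinh2.5=0.201$ m. This is outside the beam hole, whose radius is $(2~{\rm m})/\sinh3=0.200$ m.

We consider $M_a\ge0.7$ GeV and take an overall efficiency $\mathcal E=0.9$ for triggering, reconstruction and the mass cut.

### D. Backgrounds

**Prompt diphotons.** A prompt $\gamma\gamma$ process has the same photon flux as the signal, so its rate can be expressed as an equivalent coupling. For a spin-zero resonance of mass $M$, and for a continuum above $W_0$, we have respectively

$$
g_{\rm eff}^2=\frac{64\pi\,\Gamma_{\gamma\gamma}B_{\gamma\gamma}}{M^3},\qquad
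g_{\rm eff}^2\le\frac{8}{\pi\tanh Y}\int_{W_0^2}\frac{dW^2}{W^2}\,\sigma_{\rm tot}(W). \tag{10}
$$

The $\eta$ has $\Gamma_{\gamma\gamma}=0.52$ keV and $B_{\gamma\gamma}=39\%$ [21], giving $g_{\rm eff}^2=2.5\times10^{-4}~{\rm GeV}^{-2}$. The $\eta'$ has 4.3 keV and 2.3%, giving $2.3\times10^{-5}~{\rm GeV}^{-2}$.

For light-by-light scattering we use the high-energy result $\sigma_{\rm tot}\simeq19\,\alpha^4(\sum_fN_cQ_f^4)^2/W^2$ [22]. The sum is $8/3$ for $e,\mu,u,d,s$. With $W_0=0.4$ GeV this gives $7\times10^{-6}~{\rm GeV}^{-2}$. The quark loops only model the hadronic part, but the whole term is 35 times smaller than that of the $\eta$.

The total is $g_{\rm eff}^2=2.8\times10^{-4}~{\rm GeV}^{-2}$. We keep the entire $\eta$ peak in it, although the mass cut removes most of the peak. We also use the larger flux given by $q_0=W/4$, $y=0$ and unit efficiency, which is about $1.3$ times the flux in the factor $K$ of Eq. (12).

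Before the timing cut there are then $B_0\simeq1.3\,Kg_{\rm eff}^2$ prompt events. This is $2.7\times10^9$, $5.4\times10^9$ and $4.2\times10^{10}$ for the three runs of Table I. The Gaussian tail probabilities are $4.0\times10^{-11}$ for $k=6.5$ and $5.2\times10^{-12}$ for $k=6.8$. The expected backgrounds are

$$
b=0.11,\qquad0.22,\qquad0.22. \tag{11}
$$

Other prompt sources, such as $\pi^0\pi^0$ with two lost photons, matter only if they rival the whole $\eta$ peak. A tenfold increase in $B_0$ is offset by raising $k$ by 5%.

**Delayed diphotons.** The only Standard Model particles with centimetre or longer lifetimes that decay to $\gamma\gamma$ are the neutral kaons. Equation (8) reconstructs them at 0.498 GeV, more than four standard deviations below the mass cut.

**Instrumental backgrounds.** As in Refs. [2–5], we do not compute backgrounds from misidentified particles or from the beams. Here the most serious is likely to be $\gamma\gamma\to K_LK_L$, with both slow kaons mistaken for photons. Its cross section equals that of $K_SK_S$, which is of order 1 nb near $W=1.7$ GeV [23]. Equation (10) then implies of order $10^9$ pairs at the $Z$ pole.

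Suppose a tenth of the fake diphotons fall under the ALP mass peak. Keeping about 15 of them would require a misidentification probability of a few times $10^{-4}$ per kaon. This is only an order-of-magnitude requirement, and we have not shown that it can be met. Section IV C gives the reach with such a residual background.

## IV. Sensitivity on the ALP Model

With the approximations of Sec. III, the number of signal events obeys

$$
\begin{gathered}
N_S\ge Kg^2\left(e^{-\bar\tau/\lambda}-e^{-\tau_{\max}/\lambda}\right),\\
K=\mathcal L\,\mathcal E\,\frac{\alpha^2}{8\pi}\,(2Y\tanh Y)(\ell^2-4Y^2)\left(1-\frac{2M_a\cosh Y}{\sqrt s}\right),
\end{gathered}\tag{12}
$$

where

$$
\bar\tau=1.023\,k\left[1.010\,\sigma_b^2+1.960\,\sigma_1^2\,\frac{\rm GeV}{M_a}\right]^{1/2}. \tag{13}
$$

To derive this, we first bound Eq. (5) by its value at $|y|=Y$ and use $(1-x_1)(1-x_2)\ge1-x_1-x_2$. The remaining weight is uniform on the selected rectangle in $(y,\xi)$, whose area is $2Y\tanh Y$.

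The Appendix shows that an event passes the timing cut if $\tau_c(y,\xi)<\tau<\tau_{\max}$, for a function $\tau_c$ whose average over the rectangle satisfies $\langle\tau_c\rangle\le\bar\tau$. The probability of this interval is at least $e^{-\tau_c/\lambda}-e^{-\tau_{\max}/\lambda}$. Jensen's inequality gives $\langle e^{-\tau_c/\lambda}\rangle\ge e^{-\bar\tau/\lambda}$, and Eq. (12) follows. Smearing of the signal times across the delay cut gives a net gain for an exponential spectrum, and we omit it.

For the backgrounds in Eq. (11), the median experiment sees no events and excludes $N_S\ge3$ at 95% C.L. It is convenient to set $u=\bar\tau/\lambda$, so that

$$
\begin{gathered}
g^2=u\,g_0^2,\qquad g_0^2=\frac{3.97\times10^{-14}~{\rm m}}{\bar\tau}\left(\frac{\rm GeV}{M_a}\right)^3{\rm GeV}^{-2},\\
N_S\ge N_0\,u\left(e^{-u}-e^{-u\tau_{\max}/\bar\tau}\right),\qquad N_0=Kg_0^2 .
\end{gathered}\tag{14}
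$$

The probed couplings form a band. Below it too few ALPs are produced and decay in time, and above it they decay too early. For the benchmark detector the band closes at $N_0\simeq8.2$. Table II gives the results with the intermediate values needed to check them.

**Table II.** Couplings probed at 95% C.L. with the benchmark detector.

| Run | $M_a$ (GeV) | $\bar\tau$ (cm) | $N_0$ | Range of $u$ | $g_{a\gamma\gamma}$ ($10^{-7}$ GeV$^{-1}$) |
|---|---|---|---|---|---|
| FCC-ee, 240 GeV | 0.7 | 7.24 | 11.6 | 0.433–2.09 | 8.3–18 |
| CEPC, 240 GeV | 0.7 | 7.24 | 23.3 | 0.223–3.22 | 6.0–23 |
| CEPC, 240 GeV | 1.0 | 6.25 | 9.20 | 0.608–1.58 | 6.2–10 |
| FCC-ee, $Z$ pole | 0.7 | 10.4 | 124 | 0.092–5.41 | 3.2–24 |
| FCC-ee, $Z$ pole | 1.0 | 9.71 | 45.0 | 0.163–4.12 | 2.6–13 |
| FCC-ee, $Z$ pole | 1.5 | 9.10 | 13.9 | 0.389–2.42 | 2.2–5.6 |
| FCC-ee, $Z$ pole | 1.7 | 8.95 | 9.63 | 0.616–1.69 | 2.4–3.9 |

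### A. $\sqrt s=240$ GeV

The band extends to $M_a=0.8$ GeV at the FCC-ee and to 1.0 GeV at the CEPC. The CEPC reaches $6\times10^{-7}~{\rm GeV}^{-1}$, which is 250 times below the value in Ref. [2], with eleven times the luminosity. That luminosity is needed: with 2 ab$^{-1}$, Eq. (12) gives fewer than three events for all $M_a\ge0.7$ GeV.

For $g_{aZ\gamma}=0$ we can compare with every possible search in $e^+e^-\to\gamma a$ at once. Its total cross section is at most $\alpha g^2/24$ [13], or $1.27\times10^{11}~{\rm ab}\,(g\cdot{\rm GeV})^2$ for $\alpha=1/128$. It produces fewer than three ALPs when

$$
g<\begin{cases}
1.5\times10^{-6}~{\rm GeV}^{-1}, & \mathcal L=10.8~{\rm ab}^{-1},\\
1.0\times10^{-6}~{\rm GeV}^{-1}, & \mathcal L=21.6~{\rm ab}^{-1},\\
3.4\times10^{-7}~{\rm GeV}^{-1}, & \mathcal L=205~{\rm ab}^{-1}.
\end{cases}\tag{15}
$$

No search in that channel can exclude these couplings, even with full efficiency and no background. Every lower edge in Table II lies below the corresponding value in Eq. (15).

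### B. $\sqrt s=M_Z$

The larger luminosity outweighs the longer bunches. The band extends to $M_a=1.8$ GeV and reaches $2.2\times10^{-7}~{\rm GeV}^{-1}$. At 1 GeV its lower edge is $2.6\times10^{-7}~{\rm GeV}^{-1}$, compared with $1.6\times10^{-5}~{\rm GeV}^{-1}$ for the same process and luminosity in Ref. [3]. The lower edge is also several times below the three-photon reach for $C_{WW}=0$ [4,5].

The improvement has three limits:

- For $g_{aZ\gamma}=0$, a gap remains between our upper edge and the prompt searches.
- When $g_{aZ\gamma}$ is comparable to $g$, the zero-background contours for displaced $Z\to\gamma a$ decays [4,14,15] can extend to smaller couplings and larger masses than our band. They assume that the collimated displaced pair is identified without background.
- SHiP will overlap with the band, and we have not compared the contours point by point. The short-lifetime side is the most complementary. At our upper edge for $M_a=1.5$ GeV, a 100 GeV ALP travels 2.5 m on average, whereas the SHiP decay volume starts tens of metres from the target.

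### C. Dependence on the Detector Assumptions

Table III shows three variations, applied one at a time at the $Z$ pole. The 240 GeV bands have less margin and need performance close to the benchmark.

**Non-Gaussian tails.** Real calorimeter errors may not be Gaussian down to $10^{-11}$. Suppose that each photon independently has an arbitrary error with probability $p$, while the collision time stays Gaussian. We replace the timing cut by the requirement that *both* delays exceed 0.4 ns.

The cuts imply $\sigma<62$ ps for the softer photon and $\sigma<52$ ps for the harder one. A prompt event therefore passes with probability at most $p^2+4\times10^{-11}p+10^{-14}$. The background stays near 0.2 events for $p\le2\times10^{-6}$, or for $p\le7\times10^{-6}$ if the mass cut removes the $\eta$. The Appendix gives $\bar\tau=20$ cm for this selection. The relation $E_1\Delta_1\simeq E_2\Delta_2$ offers further rejection, which we do not use.

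**Demonstrated resolutions.** The KLOE calorimeter achieved both $5.7\%/\sqrt{E/{\rm GeV}}$ and $54~{\rm ps}/\sqrt{E/{\rm GeV}}\oplus50$ ps [24]. With these values, and the mass cut raised to 0.8 GeV, the Appendix gives $\bar\tau=21.3$ cm at $M_a=1$ GeV.

**Residual background.** With about 15 expected background events, the median 95% C.L. limit corresponds to $N_S\simeq10$.

**Table III.** The $Z$-pole band at $M_a=1$ GeV under the three variations.

| Variation | $\bar\tau$ (cm) | $N_0$ | Range of $u$ | $g_{a\gamma\gamma}$ ($10^{-7}$ GeV$^{-1}$) |
|---|---|---|---|---|
| Both delays above 0.4 ns | 20.0 | 21.8 | 0.450–3.11 | 3.0–7.9 |
| KLOE resolutions | 21.3 | 20.5 | 0.504–3.00 | 3.1–7.5 |
| Ten signal events required | 9.71 | 45.0 | 0.414–2.37 | 4.1–9.8 |

The band narrows, and in the first and third cases it closes at 1.3 and 1.2 GeV. In all three cases the lower edge at 1 GeV remains about 40 to 50 times below the projection of Ref. [3].

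## V. Conclusions

We have studied $e^+e^-\to e^+e^-a$, $a\to\gamma\gamma$, with untagged electrons and delayed photons. The delay is given exactly by Eq. (7), the two calorimeter hits fix the decay through Eq. (8), and the yield is bounded by Eq. (12).

With the benchmark detector, the 240 GeV runs reach $g_{a\gamma\gamma}=(6\text{–}8)\times10^{-7}~{\rm GeV}^{-1}$ near $M_a=0.7$ GeV. The $Z$-pole run reaches $(2\text{–}3)\times10^{-7}~{\rm GeV}^{-1}$ for $M_a=0.7$–$1.8$ GeV. In this mass range these are, to our knowledge, the smallest couplings projected for an $e^+e^-$ collision search that does not rely on $g_{aZ\gamma}$. We obtain no improvement at other masses.

The timing tails and the rejection of $K_L$ pairs require a full detector study. The results give a physics case for calorimeters that can time sub-GeV photons to a few tens of picoseconds.

## Appendix: The Threshold in Proper Time

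Write the photon energies as $E_\mp=\epsilon_\mp M_a/2$. For $p_T=0$,

$$
\epsilon_\mp=\cosh y\mp\xi\sinh|y|,\qquad
w^2=\epsilon_-\epsilon_+-1=(1-\xi^2)\sinh^2y,\qquad
D_\mp=\frac{\tau}{\epsilon_\mp}. \tag{A1}
$$

On the selected rectangle, $\epsilon_-\ge1/\cosh Y=0.529$, $\epsilon_+\le3.25$ and $w^2\le2.57$.

The miss distance obeys $wD\le|\vec x_0|\le0.785$ m, and $r_i\ge2$ m. The denominator in Eq. (7) therefore exceeds 3.8 m, and

$$
\Delta\ge h(D)\equiv D-\frac{w^2D^2}{3.8~{\rm m}} . \tag{A2}
$$

The function $h$ is increasing for all $\tau<\tau_{\max}$, because $2w\cdot wD\le2.52$ m is less than 3.8 m.

For a delay threshold $\Delta_c$, substitution shows that $h\big(\Delta_c(1+\kappa w^2)\big)\ge\Delta_c$ whenever

$$
\Delta_c\,(1+2.57\kappa)^2\le\kappa\times3.8~{\rm m}. \tag{A3}
$$

The choice $\kappa=0.04$ is valid for $\Delta_c\le0.124$ m. The largest benchmark threshold occurs at the $Z$ pole for $M_a=0.7$ GeV, where $E_-\ge0.185$ GeV and $\Delta_c\le6.8\times59.4~{\rm ps}=0.121$ m. An event thus passes the benchmark cut if $\tau_c<\tau<\tau_{\max}$, with

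$$
\tau_c=\epsilon_-\,k\,\sigma(E_-)\,(1+\kappa w^2)
=k\,(1+\kappa w^2)\left[\epsilon_-^2\sigma_b^2+2\epsilon_-\sigma_1^2\frac{\rm GeV}{M_a}\right]^{1/2}. \tag{A4}
$$

The averages over the rectangle factorize. With $Y=1.25$ and $\xi_0=\tanh Y=0.8483$,

$$
\begin{gathered}
\langle\cosh y\rangle=1.2815,\qquad\langle\sinh|y|\rangle=0.7107,\qquad\langle\sinh^2y\rangle=0.7100,\\
\langle\cosh y\sinh|y|\rangle=1.0265,\qquad\langle\xi\rangle=\xi_0/2,\qquad\langle\xi^2\rangle=\xi_0^2/3 .
\end{gathered}
$$

These give

$$
\langle\epsilon_-\rangle=0.980,\qquad\langle\epsilon_-^2\rangle=1.010,\qquad\langle\epsilon_+\rangle=1.583,\qquad\langle w^2\rangle=0.540 . \tag{A5}
$$

Applying the Cauchy–Schwarz inequality to Eq. (A4), with $\langle w^4\rangle\le2.57\langle w^2\rangle$, yields

$$
\langle\tau_c\rangle\le k\left[1+(2\kappa+2.57\kappa^2)\langle w^2\rangle\right]^{1/2}
\left[\langle\epsilon_-^2\rangle\sigma_b^2+2\langle\epsilon_-\rangle\sigma_1^2\frac{\rm GeV}{M_a}\right]^{1/2}. \tag{A6}
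$$

For $\kappa=0.04$ the first square root is below 1.023, which proves Eq. (13).

For the KLOE resolutions, we replace $\sigma_b^2$ by $(37^2+50^2)~{\rm ps}^2$ and set $\sigma_1=54$ ps. At $M_a=1$ GeV we have $\Delta_c\le0.249$ m, so $\kappa=0.11$ satisfies Eq. (A3). Equation (A6) then gives 21.3 cm.

For the two-photon requirement, $\Delta_c=0.12$ m. Both photons have the same $w$, $h$ is increasing, and $D_-\ge D_+$. It is therefore enough that the harder photon satisfies $h(D_+)\ge\Delta_c$. This gives $\tau_c=\epsilon_+\Delta_c(1+0.04w^2)$ and

$$
\langle\tau_c\rangle\le0.12~{\rm m}\times(1.583+0.04\times3.25\times0.540)<0.20~{\rm m}. \tag{A7}
$$
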